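\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{O^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\title{List Coloring is Exponential Only in the Number of Long Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k$, and call a color list short if it has at most $k$ colors. We prove that the list colorings of an $n$-vertex graph with only $\ell$ long lists can be counted deterministically in time $\Oh(2^{\ell+\eps n})$, for every $\eps>0$ and over a palette of any size. We also prove that $b$ short lists, however small $b$ is, reduce the time for deciding colorability to $\Oh(2^{n-c_kb})$, where $c_k>0$ depends only on $k$. For lists of size two one can take $c_2=1/100$. This answers an interpolation question of [Zamir, 2026], whose saving vanishes as the palette grows. The term $\eps n$ cannot be dropped unless $\mathrm{FPT}=\mathrm{W}[1]$.

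The proofs combine inclusion-exclusion with the tensor-network algorithm behind the recent refutations of the Exponential Time Hypothesis. They give nothing when all lists are long. In particular, we do not settle whether the chromatic number can be computed in $(2-\eps)^n$ time.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of \emph{list coloring} consists of a graph $G$ and a list $L(v)$ of colors for each vertex. A solution is a proper coloring in which every vertex takes a color from its own list. The union $P$ of the lists is the \emph{palette}, and ordinary $k$-coloring is the case where every list is $[k]$. The standard algorithm, due to Bj\"orklund, Husfeldt and Koivisto~\cite{BHK09}, runs in $\Oh(2^n)$ time. It pays a factor of two for every vertex, whatever the list of that vertex looks like. At the other extreme, an instance whose lists all have size two is a $2$-SAT formula and is solved in polynomial time~\cite{APT79}.

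Instances in which \emph{every} list is short are now much better understood than they were a year ago. Zamir~\cite{Zam26} and, independently, Pratt~\cite{Pra26} showed that $k$-coloring can be solved in $(2-\eps_k)^n$ time for each fixed $k$. Zamir's algorithm also handles lists of size at most $k$ over an arbitrary palette. A few months later the Exponential Time Hypothesis (ETH) was refuted~\cite{Ant26,Ope26}. By the reductions of~\cite{IPZ01}, these problems therefore have subexponential algorithms.

Much less is known when short and long lists are mixed. Such instances arise whenever a reduction manages to shorten only some of the lists. Zamir~\cite[Theorem~4.4]{Zam26} showed that if $b$ lists have size at most two, then colorability can be decided in time
\[
   \Oh\bigl(2^{n-b}q^b\bigr),\qquad q=2^{\,1-1/\binom{|P|}{2}} .
\]
This value of $q$ tends to $2$ as the palette grows. He asked whether some $q<2$ works for all palettes, and how small it can be~\cite[Section~6]{Zam26}. The refutations of ETH do not answer this directly. Naming a color from a long list takes $\log|P|$ bits, and an algorithm that is subexponential in that many bits need not beat $2^n$.

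We show that short lists of any fixed size contribute nothing to the exponential rate.

\begin{theorem*}
For every $k\in\mathbb N$ and $\eps>0$, the list colorings of an $n$-vertex graph in which at most $\ell$ lists have more than $k$ colors can be counted deterministically in $\Oh(2^{\ell+\eps n})$ time.
\end{theorem*}

Thus every $q>1$ is achievable once a constant fraction of the lists is short. The value $q=1$ is not achievable unless $\mathrm{FPT}=\mathrm{W}[1]$ (Appendix~\ref{sec:lower}). When $b=o(n)$, the term $\eps n$ is larger than the saving, and a separate argument is needed.

\begin{theorem*}
For every $k\in\mathbb N$ there is $c_k>0$ such that an $n$-vertex instance with $b$ lists of size at most $k$ can be decided deterministically in $\Oh(2^{n-c_kb})$ time. For $k=2$ one can take $c_2=1/100$.
\end{theorem*}

Neither theorem restricts the palette or the sizes of the other lists. One consequence concerns the low-degree algorithm of~\cite{Zam21}, on which both~\cite{Zam26} and~\cite{Pra26} are built. If $\alpha n$ vertices have degree at most $\Delta$, that algorithm saves an amount in the exponent that decays very quickly with $\Delta$. We obtain the running time $\Oh(2^{(1-\alpha+\eps)n})$ for every fixed $\Delta$.

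\paragraph{What is not proved.}
The central question in this area is whether the chromatic number can be computed in $(2-\eps)^n$ time for an absolute $\eps>0$. We were not able to answer it, and our results are narrower. They show only that any obstacle to such an algorithm for list coloring lies in instances where almost all lists are long.

\paragraph{Other related works.}
Savings for bounded-degree graphs go back to~\cite{BHKK10}. Nederlof~\cite{Ned16} gave a saving for partitions into linearly many parts. A conditional algorithm for the chromatic number was derived from the asymptotic rank conjecture in~\cite{BCHKP25}. After the refutation of ETH, the Set Cover conjecture was refuted as well~\cite{CMZ26,KKN26}, and~\cite{KKN26} solves Set Cover in subexponential time for sets of size $o(\sqrt{\log n})$. That bound on the size of the sets corresponds to a bound on the size of the color classes. Our color classes are unrestricted.

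\section{Overview}

Inclusion-exclusion lets us enumerate subsets $X$ of the $\ell$ long-list vertices and forget that each of them must be used exactly once. After that, different colors interact only through the short-list vertices. We describe these interactions by a tensor network. It has a node for each color and for each short-list vertex, and a wire between a vertex and each color on its list. The wire says whether the vertex takes that color. There are at most $kn$ wires, regardless of the palette. The algorithm behind the refutations of ETH evaluates such a network in $2^{\eps n}$ time, provided that no node meets more than a tiny fraction of the wires.

The obstacle is a \emph{heavy} color, one that appears on linearly many short lists. Its node is too large, so we have to open it up. The node describes the independent sets of a graph. After some branching that graph has bounded degree, and the node can be replaced by many small ones. This creates new wires, and the more wires there are, the smaller the remaining nodes have to be. The definition of ``heavy'' thus becomes circular. We break the circle with a rapidly decreasing sequence of thresholds. Between some two consecutive thresholds the colors carry so few wires that we can enumerate their values.

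For the second theorem we cannot afford any overhead that is exponential in $n$. The idea is to split the palette in two, so that one side is cheap to handle and colors most of a known set $S$ of $\Omega(b)$ vertices. The other side then needs a table only for vertex sets that contain a minority of $S$, and there are $2^{n-\Omega(b)}$ of those. A side is cheap if it colors noticeably fewer than half of the vertices, or if it has just two colors. It is also cheap if it consists of one color together with a group of colors used on very few vertices. A sunflower argument provides a bounded number of candidate splits. Either one of them works, or $k$ colors cover noticeably more than half of the graph, and in that case the first theorem applies.

\subsection{Organization and reading guide}

Section~\ref{sec:background} states the known tools. Section~\ref{sec:warmup} treats lists of size two by elementary means, and introduces two lemmas that are used again later. Section~\ref{sec:general} proves both main theorems, and Section~\ref{sec:discussion} lists open problems. Appendix~\ref{sec:lower} contains the lower bound. Appendix~\ref{sec:contraction} proves the network theorem in the form we use, so none of our results depends on an unchecked claim from the recent preprints.

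\section{Background}\label{sec:background}

We write $V=V(G)$ and $n=|V|$, and we let $V_c=\{v:c\in L(v)\}$. Colors that appear on no list are discarded. The notation $\Oh(\cdot)$ hides a polynomial in the input size, whose degree may depend on fixed parameters such as $k$ and $\eps$. Logarithms are to base two and $\ent$ is the binary entropy function. We often use the bound $\sum_{i\le xn}\binom ni\le 2^{\ent(x)n}$ for $x\le 1/2$.

For $Q\subseteq P$, a set $X\subseteq V$ is \emph{$Q$-colorable} if $G[X]$ has a proper coloring from the lists $L(v)\cap Q$. Colorings that use disjoint sets of colors can always be combined. An instance is therefore colorable whenever $V$ can be partitioned into sets $X_i$ that are $Q_i$-colorable, for pairwise disjoint $Q_i$.

\subsection{Tables of colorable sets}

A family of sets is \emph{down-closed} if it contains all subsets of its members. The next lemma is the trimmed M\"obius inversion of~\cite{BHKK10}.

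\begin{lemma}[Tables]\label{lem:tables}
Given $Q\subseteq P$ and an explicit down-closed family $\cD$ of subsets of $V$, we can find all $Q$-colorable members of $\cD$ in $\Oh(|\cD|)$ time.
\end{lemma}

\begin{proof}
Let $i_c(X)$ be the number of independent subsets of $X\cap V_c$. For any $v\in X$,
\[
   i_c(X)=i_c(X\setminus\{v\})+[v\in V_c]\cdot i_c(X\setminus N[v]),
\]
so these numbers can be tabulated on $\cD$. The number of tuples $(I_c)_{c\in Q}$ of independent sets $I_c\subseteq V_c$ whose union is $X$ equals
\[
   \sum_{Y\subseteq X}(-1)^{|X\setminus Y|}f(Y),\qquad f(Y)=\prod_{c\in Q}i_c(Y).
\]
It is positive exactly when $X$ is $Q$-colorable. To compute all these sums, go over the vertices $v$ one at a time and replace $f(X)$ by $f(X)-f(X\setminus\{v\})$ for each $X\in\cD$ containing $v$. No step refers to a set outside $\cD$.
\end{proof}

We also use the following consequence of the Extensions-Sum framework of~\cite{Zam23}.

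\begin{lemma}[Two blocks, {\cite[Corollary~3.8]{Zam26}}]\label{lem:twoblock}
Let $P=Q\mathbin{\dot\cup}R$, and put $A=\{v:L(v)\subseteq Q\}$ and $B=\{v:L(v)\subseteq R\}$. Then colorability can be decided deterministically in $\Oh(2^{n-|A|}+2^{n-|B|})$ time.
\end{lemma}

\subsection{Main tool I: Evaluating networks with small nodes}

\begin{definition}
A \emph{network} is a loopless multigraph, whose vertices and edges we call \emph{nodes} and \emph{wires}, together with an explicit table $T_x:\{0,1\}^{E(x)}\to\mathbb Z$ for each node $x$. Here $E(x)$ is the set of wires at $x$. The \emph{value} of a network with wire set $E$ is
\[
   \sum_{y\in\{0,1\}^E}\ \prod_x T_x\bigl(y|_{E(x)}\bigr).
\]
\end{definition}

The next theorem is the core of the refutation of ETH in~\cite{Ant26}. See~\cite{Maj26} for an exposition and~\cite[Theorem~D.1]{Ope26} for a related statement.

\begin{theorem}[Networks]\label{thm:network}
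For every $\eps>0$ there is $\delta>0$ with the following property. Suppose a network has at most $s$ wires, and each node meets at most $\delta s$ of them. Then its value can be computed deterministically in time $2^{\eps s}(s+N+\beta)^{O(1)}$, where $N$ is the number of nodes and $\beta$ bounds the bit length of the table entries.
\end{theorem}

\subsection{Main tool II: Containers of bounded degree}

The following branching argument is classical~\cite{KW82,JS99}. Since we want to count, we need every independent set to be produced exactly once.

\begin{lemma}[Containers]\label{lem:containers}
For every $\eps>0$ there is $\Delta\ge1$ with the following property. Given a graph on at most $n$ vertices, we can list in $\Oh(2^{\eps n})$ time at most $2^{\eps n}$ pairs $(F,U)$ of disjoint vertex sets such that:
\begin{enumerate}[label=(\roman*)]
\item $F$ is independent and has no neighbor in $U$, and $U$ induces maximum degree at most $\Delta$;
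\item every independent set $I$ satisfies $F\subseteq I\subseteq F\cup U$ for exactly one listed pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $F=\varnothing$ and with all vertices in $U$. If some vertex of $U$ has more than $\Delta$ neighbors in $U$, let $v$ be the first one and branch. In one branch, delete $v$ from $U$. In the other, add $v$ to $F$ and delete $N[v]$ from $U$. List the pairs at the leaves. Each independent set is consistent with exactly one branch at each step, which gives (i) and (ii). A leaf is determined by its set $F$, and $|F|\le n/(\Delta+2)$. There are thus at most $2^{\ent(1/(\Delta+2))n}$ leaves, and we take $\Delta$ large.
\end{proof}

\section{Warm-up: Lists of size two}\label{sec:warmup}

This section proves the following theorem without using networks.

\begin{theorem}\label{thm:binary}
An $n$-vertex instance with $b$ lists of size at most two can be decided deterministically in $\Oh(2^{n-b/100})$ time.
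\end{theorem}

\subsection{Two cheap ways to set colors aside}

We call a procedure \emph{sound} if it accepts only colorable instances. The first lemma is the argument of~\cite[Theorem~4.4]{Zam26}, restricted to a down-closed family.

\begin{lemma}[Two colors]\label{lem:pair}
Let $Z\subseteq P$ with $|Z|\le2$, and let $\cD$ be an explicit down-closed family. There is a sound procedure, running in $\Oh(|\cD|)$ time, that accepts if in some coloring the vertices colored outside $Z$ form a member of $\cD$.
\end{lemma}

\begin{proof}
Find all $(P\setminus Z)$-colorable sets $Y\in\cD$ by Lemma~\ref{lem:tables}. For each of them, use $2$-SAT to test whether $V\setminus Y$ is $Z$-colorable.
\end{proof}

The second lemma uses the observation, going back to Lawler~\cite{Law76}, that one color class may be assumed maximal.

\begin{lemma}[One color and a rare group]\label{lem:star}
Let $p\in P$ and $Q\subseteq P\setminus\{p\}$, and let $\cD$ be an explicit down-closed family. There is a sound procedure, running in $\Oh(2^{0.95n}+|\cD|)$ time, that accepts if in some coloring at most $n/12$ vertices are colored from $Q$ and the vertices colored outside $Q\cup\{p\}$ form a member of $\cD$.
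\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tables}, find the $Q$-colorable sets of size at most $n/12$ and the $(P\setminus(Q\cup\{p\}))$-colorable members of $\cD$. Enumerate the maximal independent sets $I$ of $G[V_p]$. There are at most $3^{n/3}$ of them~\cite{MM65}, and they can be listed with polynomial delay~\cite{TIAS77}. For each $I$ and each $X\subseteq V\setminus I$ from the first table, accept if $V\setminus(I\cup X)$ appears in the second table. This is sound, and the number of pairs $(I,X)$ is at most
\[
   2^{(\frac13\log3+\ent(1/12))n}\le 2^{0.95n}.
\]
Given a coloring as in the statement, extend the class of $p$ to a maximal independent set of $G[V_p]$ by recoloring vertices with $p$. All other classes only shrink. Both conditions therefore still hold, and the procedure accepts.
\end{proof}

\subsection{The palette-independent saving}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
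While some list is a singleton, color that vertex, delete it, and remove its color from the neighboring lists. Reject if a list is ever empty. These steps do not increase $n-b/100$. We may thus assume that $b\ge1$ vertices have lists of size exactly two. Call them \emph{binary}, and let $d(c)$ be the number of binary vertices whose list contains $c$.

Suppose first that $d(c)<b/4$ for every color $c$. The number of ordered pairs of binary vertices with disjoint lists is at least
\[
   b^2-\sum_c d(c)^2\ \ge\ b^2-\frac b4\cdot2b=\frac{b^2}2 .
\]
Split $P$ into $Q$ and $R$ uniformly at random. Let $a_Q$ and $a_R$ count the binary vertices whose lists lie inside $Q$ and inside $R$, respectively. Each of the pairs above contributes $1/16$ to $\mathbb E[a_Qa_R]$, so this expectation is at least $b^2/32$. The method of conditional expectations finds a split with $a_Qa_R\ge b^2/32$ in polynomial time. Both numbers are at most $b$, so both are at least $b/32$. Lemma~\ref{lem:twoblock} now runs in $\Oh(2^{n-b/32})$ time.

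Suppose next that $d(p)\ge b/4$ for some color $p$. For $c\ne p$ let $S_c=\{v:L(v)=\{p,c\}\}$. If some $|S_c|$ is at least $b/100$, apply Lemma~\ref{lem:pair} with $Z=\{p,c\}$ and with $\cD$ the family of all subsets of $V\setminus S_c$. Every coloring satisfies the condition of that lemma.

In the remaining case $|S_c|<b/100$ for all $c$. Greedily form twelve disjoint groups $Q_1,\dots,Q_{12}\subseteq P\setminus\{p\}$ such that each set $S^j=\bigcup_{c\in Q_j}S_c$ has size between $b/100$ and $b/50$. This is possible because $12b/50\le b/4$. For each $j$, apply Lemma~\ref{lem:star} to $p$, $Q_j$ and the family of all subsets of $V\setminus S^j$. In any coloring, some group $Q_j$ is used on at most $n/12$ vertices, and all of $S^j$ is colored from $Q_j\cup\{p\}$. The call for that $j$ accepts. The total time is $\Oh(2^{0.95n}+2^{n-b/100})=\Oh(2^{n-b/100})$.
\end{proof}

\subsection{Where the warm-up stops}

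With lists of size three, the short lists may all consist of the same three colors, and $2$-SAT is no longer available. Even for size two, the saving above is only a hundredth of a bit per vertex. Networks address both limitations.

\section{The general algorithm}\label{sec:general}

\subsection{Counting with few long lists}

We first record that independent sets can be counted in subexponential time. This is a known consequence of the refutation of ETH. We give the proof because the same construction is used again below.

\begin{lemma}\label{lem:is}
For every $\eps>0$, given a graph on at most $n$ vertices and an integer $z$, the sum of $z^{|I|}$ over its independent sets $I$ can be computed in $\Oh(2^{\eps n})$ time.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:containers} with $\eps/2$. The pair $(F,U)$ contributes $z^{|F|}$ times the corresponding sum for the graph induced on $U$. To compute that sum, order the vertices, and make a node for each vertex of $U$ and a wire for each edge inside $U$. A wire is \emph{outgoing} at its earlier endpoint and \emph{incoming} at its later one. Say that a bit $j$ is \emph{consistent} at a node if all outgoing wires equal $j$ and, when $j=1$, all incoming wires equal $0$. The table of a node is the sum of $z^j$ over its consistent bits.

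An assignment of bits to all nodes is consistent with some wire values exactly when its support is independent, and those wire values are then unique. The value of the network is therefore the required sum. There are at most $s=\Delta n$ wires and each node meets at most $\Delta$. For large $n$, Theorem~\ref{thm:network} with parameter $\eps/(2\Delta)$ applies.
\end{proof}

\begin{theorem}[Few long lists]\label{thm:main}
For every $k\in\mathbb N$ and $\eps>0$, the list colorings of an $n$-vertex instance with $\ell$ lists of size more than $k$ can be counted deterministically in $\Oh(2^{\ell+\eps n})$ time.
\end{theorem}

\begin{proof}
It suffices to prove the bound $\Oh(2^{\ell+3\eps n})$ and rescale $\eps$. We may assume that $n$ is larger than any given constant depending on $k$ and $\eps$. Let $H$ be the set of the $\ell$ vertices with long lists, and let $S=V\setminus H$.

\medskip\noindent\emph{Removing the long lists.}
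For $X\subseteq H$, an \emph{$X$-family} is a tuple $(I_c)_{c\in P}$ of independent sets $I_c\subseteq V_c\cap(X\cup S)$ such that each vertex of $S$ lies in exactly one of them. Let $a(X,i)$ be the number of $X$-families with $\sum_c|I_c\cap H|=i$. If an $H$-family covers $H$ and this sum equals $\ell$, then it uses each vertex exactly once, so it is a list coloring. By inclusion-exclusion, the number of list colorings is
\begin{equation}\label{eq:ie}
   \sum_{X\subseteq H}(-1)^{\ell-|X|}\,a(X,\ell).
\end{equation}
Put $z=2^{n|P|+1}$ and $Z_X=\sum_i a(X,i)z^i$. Each $a(X,i)$ is less than $z$, so $a(X,\ell)$ is a digit of $Z_X$ in base $z$. It remains to compute the integer $Z_X$, for a given $X$, in $\Oh(2^{3\eps n})$ time.

\medskip\noindent\emph{Three kinds of colors.}
Define the \emph{load} of a color $c$ to be $|V_c\cap S|$. The loads sum to at most $kn$. Set $\theta_0=1$, and given $\theta_j$ choose the following constants in order:
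\begin{itemize}
\item $r_j=\lceil k/\theta_j\rceil$;
\item $\Delta_j$, the degree bound of Lemma~\ref{lem:containers} for the parameter $\eps/r_j$;
\item $\delta_j$, the constant of Theorem~\ref{thm:network} for the parameter $\eps/(k+r_j\Delta_j)$;
\item $\theta_{j+1}=\min\{\theta_j/2,\ \delta_j,\ \eps\}$.
\end{itemize}
These depend only on $k$ and $\eps$. The intervals $(\theta_{j+1}n,\theta_jn]$ for $0\le j<\lceil k/\eps\rceil$ are disjoint. For one of them, the colors whose load lies in the interval have total load at most $\eps n$. Fix such a $j$ and call these colors \emph{medium}. A color is \emph{heavy} if its load exceeds $\theta_jn$, and \emph{light} if its load is at most $\theta_{j+1}n$. There are at most $r_j$ heavy colors.

\medskip\noindent\emph{Light and medium colors.}
For a light or medium color $c$ and a set $Y\subseteq V_c\cap S$, let
\[
   w_c(Y)=\sum_{\substack{A\subseteq V_c\cap X\\ A\cup Y\text{ independent}}}z^{|A|}.
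\]
This is the total weight of all choices of $I_c$ with $I_c\cap S=Y$. It is zero if $Y$ is not independent. Otherwise it is the sum of Lemma~\ref{lem:is} for the graph induced on the vertices of $V_c\cap X$ that have no neighbor in $Y$. Each such color has load at most $\eps n$, so we can tabulate all the functions $w_c$ in $\Oh(2^{2\eps n})$ time. We then enumerate the sets $Y_c=I_c\cap S$ of all medium colors. There are at most $2^{\eps n}$ choices.

\medskip\noindent\emph{Heavy colors.}
For each heavy color $c$, apply Lemma~\ref{lem:containers} with parameter $\eps/r_j$ to $G[V_c\cap(X\cup S)]$. Enumerate one pair $(F_c,U_c)$ for each heavy color. Again there are at most $2^{\eps n}$ choices. Every choice of the heavy classes is obtained exactly once in the form $I_c=F_c\cup J_c$, with $J_c\subseteq U_c$ independent.

\medskip\noindent\emph{The network.}
Fix the medium sets $Y_c$ and the heavy pairs $(F_c,U_c)$. We build a network $\mathcal N$ with a node for each vertex of $X\cup S$ and a node for each light color. It has two kinds of wires.
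\begin{enumerate}[label=(\alph*)]
\item For each $v\in S$ and each light $c\in L(v)$, a wire joins $v$ to $c$.
\item For each heavy $c$ and each edge $uv$ of $G[U_c]$, a wire labeled $c$ joins $u$ to $v$. It is oriented as in Lemma~\ref{lem:is}.
\end{enumerate}
The table of a light color $c$ is $w_c(Y)$, where $Y$ is the set of vertices whose wire to $c$ equals $1$. The table of a vertex $v$ is a sum over bits $j_{v,c}$, one for each heavy $c$ with $v\in U_c$.\footnote{These bits are summed inside the table of $v$. They are not wires.} We keep only the terms in which each $j_{v,c}$ is consistent, in the sense of Lemma~\ref{lem:is}, with the wires labeled $c$ at $v$. For such a term, let $m$ be the number of classes that contain $v$:
\[
   m=\#\{\text{heavy }c:v\in F_c\}+\sum_c j_{v,c}+\#\{\text{medium }c:v\in Y_c\}+\#\{\text{wires of kind (a) at $v$ equal to }1\}.
\]
The term has weight $z^m$ if $v\in X$, and weight $[m=1]$ if $v\in S$.

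Expand the value of $\mathcal N$ over all wire values and all bits $j_{v,c}$. The bits define sets $J_c=\{v:j_{v,c}=1\}$. Consistency says that each $J_c$ is independent, and it determines the wires of kind (b). The wires of kind (a) define a set $Y_c$ for each light color. The weights at $S$ say that each vertex of $S$ is used exactly once. A vertex of $X$ meets no wire of kind (a) and lies in no $Y_c$, so the weights at $X$ multiply to $z^{\sum_{\text{heavy }c}|I_c\cap H|}$. Given the sets $Y_c$, the parts $I_c\cap H$ of the light and medium classes are chosen independently of one another, and the functions $w_c$ account for them. Hence
\begin{equation}\label{eq:ZX}
   Z_X=\sum_{(Y_c)_{c\text{ medium}}}\ \sum_{(F_c,U_c)_{c\text{ heavy}}}\operatorname{value}(\mathcal N)\prod_{c\text{ medium}}w_c(Y_c).
\end{equation}

\medskip\noindent\emph{Running time.}
The network has at most $s=(k+r_j\Delta_j)n$ wires. A light color meets at most $\theta_{j+1}n\le\delta_js$ of them. A vertex meets at most $k+r_j\Delta_j$, which is at most $\delta_js$ for large $n$. All table entries have polynomial bit length. By the choice of $\delta_j$, Theorem~\ref{thm:network} evaluates $\mathcal N$ in $\Oh(2^{\eps n})$ time. The sum~\eqref{eq:ZX} has at most $2^{2\eps n}$ terms, so $Z_X$ is computed in $\Oh(2^{3\eps n})$ time.
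\end{proof}

Algorithm~\ref{alg:main} summarizes the proof.

\medskip
\begin{algorithm}[H]
\caption{Counting list colorings}\label{alg:main}
Choose $j$ and classify the colors as heavy, medium or light\;
$\mathit{total}\gets0$\;
\For{each $X\subseteq H$}{
  Tabulate $w_c$ for all light and medium colors $c$, and set $Z_X\gets0$\;
  \For{each choice of medium sets $Y_c$ and heavy pairs $(F_c,U_c)$}{
    Build $\mathcal N$ and evaluate it by Theorem~\ref{thm:network}\;
    Add $\operatorname{value}(\mathcal N)\prod_{c\text{ medium}}w_c(Y_c)$ to $Z_X$\;
  }
  Add $(-1)^{\ell-|X|}$ times the digit of $z^\ell$ in $Z_X$ to $\mathit{total}$\;
}
\Return $\mathit{total}$\;
\end{algorithm}

\subsection{A constant saving for every short list}

We turn to arbitrary $b$. The next lemma replaces the case analysis of the warm-up. It is a weighted form of the sunflower argument of Erd\H{o}s and Rado~\cite{ER60}.

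\begin{lemma}[Kernel and petals]\label{lem:sunflower}
For every $k$ and every power of two $t$ there is $\beta>0$ with the following property. Given $b\ge1$ vertices with lists of size at most $k$, we can find in polynomial time a set $Z\subseteq P$ with $|Z|\le k$ and disjoint sets $Q_1,\dots,Q_t\subseteq P\setminus Z$ such that, for each $j$, at least $\beta b$ vertices satisfy $L(v)\subseteq Z\cup Q_j$.
\end{lemma}

\begin{proof}
Put $\rho=1/(8kt^{2k+1})$. Start with $Z=\varnothing$, and let $W$ be the set of the $b$ given vertices. While some color $c\notin Z$ appears in more than $\rho|W|$ lists of $W$, add $c$ to $Z$ and replace $W$ by $W\cap V_c$. Every list in $W$ contains $Z$, so the process stops after at most $k$ steps, with $|W|\ge\rho^kb$.

Place each color outside $Z$ in one of $Q_1,\dots,Q_t$, uniformly and $2k$-wise independently. Let $N_j$ count the vertices $v\in W$ with $L(v)\setminus Z\subseteq Q_j$. Then $\mathbb E[N_j]\ge t^{-k}|W|$. The events for two vertices are independent unless their lists share a color outside $Z$, so $\operatorname{Var}(N_j)\le k\rho|W|^2$. By Chebyshev's inequality,
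\[
   \Pr\bigl[N_j<t^{-k}|W|/2\bigr]\le4k\rho t^{2k}=\frac1{2t}.
\]
Some placement is therefore good for all $j$, with $\beta=\rho^kt^{-k}/2$. We find it by trying every point of a $2k$-wise independent sample space of polynomial size~\cite{ABI86}.
\end{proof}

\begin{theorem}[Interpolation]\label{thm:interpolation}
For every $k\in\mathbb N$ there is $c_k>0$ such that an $n$-vertex instance with $b$ lists of size at most $k$ can be decided deterministically in $\Oh(2^{n-c_kb})$ time.
\end{theorem}

\begin{proof}
If $b=0$, use Lemma~\ref{lem:tables} on all subsets. Otherwise put
\[
   \eta=\frac1{12k},\qquad\gamma=\frac1{4k},\qquad\eps=\frac{1-\ent(1/2-\eta)}2 ,
\]
and apply Lemma~\ref{lem:sunflower} with a power of two $t\ge1/\eta$. For each $j\in[t]$ write $Q=Q_j$ and $S=\{v:L(v)\subseteq Z\cup Q\}$, and form the down-closed families
\[
   \cA=\bigl\{X\subseteq V:|X|\le(\tfrac12-\eta)n\bigr\},\qquad
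   \cB=\bigl\{Y\subseteq V:|Y\cap S|\le(\tfrac12-\gamma)|S|\bigr\}.
\]
Their sizes satisfy $|\cA|\le2^{(1-2\eps)n}$ and $|\cB|\le2^{n-(1-\ent(1/2-\gamma))\beta b}$. Run the following four tests, and accept if any of them accepts for any $j$.
\begin{enumerate}[label=(T\arabic*)]
\item For each $Z'\subseteq Z$, look for a $(Z'\cup Q)$-colorable set $X\in\cA$ whose complement lies in $\cB$ and is $(P\setminus(Z'\cup Q))$-colorable.
\item For each $Z'\subseteq Z$ with $|Z'|\le2$, apply Lemma~\ref{lem:pair} to $Z'$ and $\cB$.
\item For each $p\in Z$, apply Lemma~\ref{lem:star} to $p$, $Q$ and $\cB$.
\item Look for a $(P\setminus Z)$-colorable set $Y\in\cA$ whose complement is $Z$-colorable.
\end{enumerate}
All four tests are sound. Test (T1) needs two tables from Lemma~\ref{lem:tables}. Test (T4) needs one table, followed by at most $|\cA|$ instances in which every list has size at most $k$. Theorem~\ref{thm:main} with $\ell=0$ solves each of these in $\Oh(2^{\eps n})$ time. The total time is $\Oh(2^{(1-\eps)n}+2^{0.95n}+|\cB|)$. Since $b\le n$, this is $\Oh(2^{n-c_kb})$ for
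\[
   c_k=\min\bigl\{\eps,\ 0.05,\ (1-\ent(1/2-\gamma))\beta\bigr\}.
\]

It remains to show that some test accepts a colorable instance. Fix a coloring, with classes $I_c$. Choose $j$ so that the set $X_0$ of vertices colored from $Q=Q_j$ has size at most $n/t\le\eta n$. Let $w=\sum_{c\in Z}|I_c|/n$. Note that $S$ is covered by $X_0$ and the classes $I_c$ with $c\in Z$.

If $w\ge\frac12+\eta$, then the vertices colored outside $Z$ form a member of $\cA$, and (T4) accepts. If $w\le\frac12-2\eta$, then the vertices colored from $Z\cup Q$ form a member of $\cA$ that contains $S$, and (T1) accepts with $Z'=Z$.

Suppose now that $\frac12-2\eta<w<\frac12+\eta$. Let $p\in Z$ have the largest class. Then
\[
   |I_p|\ge\frac{(1/2-2\eta)n}{k}\ge\frac n{3k}\ge3\eta n .
\]
Put $\alpha=|I_p\cap S|/|S|$. If $\alpha\le\frac12-\gamma$, take $Z'=Z\setminus\{p\}$. At most $(\frac12+\eta-3\eta+\eta)n=(\frac12-\eta)n$ vertices are colored from $Z'\cup Q$, and the other vertices meet $S$ only in $I_p$. Hence (T1) accepts.

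Finally, let $\alpha>\frac12-\gamma$. The set $S\setminus I_p$ is covered by at most $k$ sets, namely $X_0$ and the classes $I_c$ with $c\in Z\setminus\{p\}$. One of them, together with $I_p$, covers a fraction of $S$ that is at least
\[
   \alpha+\frac{1-\alpha}k\ \ge\ \frac12-\gamma+\frac1{2k}=\frac12+\gamma .
\]
The vertices outside these two sets therefore form a member of $\cB$. If the chosen set is a class $I_c$, then (T2) accepts with $Z'=\{p,c\}$. If it is $X_0$, then (T3) accepts, because $\eta\le1/12$.
\end{proof}

Both theorems apply with low degrees in place of short lists.

\begin{corollary}[Low-degree vertices]\label{cor:degree}
Fix $\Delta\ge1$ and $\eps>0$. If $b$ vertices of an $n$-vertex instance have degree at most $\Delta$, then list colorability can be decided deterministically in time $\Oh(2^{n-b+\eps n})$, and also in time $\Oh(2^{n-c_\Delta b})$. The lists and the palette are arbitrary.
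\end{corollary}

\begin{proof}
Among these $b$ vertices, delete those whose lists have more than $\Delta$ colors. They can be colored greedily at the end. The others have lists of size at most $\Delta$. Now apply Theorems~\ref{thm:main} and~\ref{thm:interpolation} with $k=\Delta$, noting that $c_\Delta\le1$.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

We have shown that a vertex with a list of bounded size always saves a constant factor over the $2^n$ bound, and that linearly many such vertices cost only a subexponential factor in total. Both statements hold for any palette, and all the algorithms are deterministic.

The main open problem is unchanged: can the chromatic number be computed in $(2-\eps)^n$ time? It may help to see where our method stops. Suppose the colors are collected into $K$ groups, each of which becomes a node. The natural way to tell the groups which of them uses a given long-list vertex takes about $\log K$ wires for that vertex. The known network algorithms~\cite{Ant26,Ope26} reduce the exponent by a factor of only about $\sqrt{\log K}$. Inclusion-exclusion, at one bit per vertex, remains cheaper.

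A second question concerns lists of size two when $b=o(n)$. There we only know that the best palette-independent $q$ is at most $2^{0.99}$. Is every $q>1$ achievable in this range as well? The difficulty is a single color that appears on most of the short lists, and whose class is much larger than $b$.

Finally, the sequence of thresholds in Theorem~\ref{thm:main} makes the hidden constants grow extremely fast as $\eps$ decreases. It would be interesting to replace $\eps n$ by $n/(\log n)^{\Omega(1)}$, and to allow $k$ to grow with $n$.

\appendix

\section{Short lists are not entirely free}\label{sec:lower}

Zamir~\cite[Proposition~A.1]{Zam26} excluded $q=1$ assuming ETH. His selector construction gives the same conclusion under a hypothesis that still stands, once the palette is allowed to grow.

\begin{proposition}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no computable function $f$ such that instances with at most $\ell$ lists of size more than two can be decided in $\Oh(f(\ell))$ time.
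\end{proposition}

\begin{proof}
We reduce from Multicolored Clique, which is $\mathrm{W}[1]$-hard~\cite{FHRV09}. The input is a graph $\Gamma$ whose vertex set is partitioned into $W_1,\dots,W_\ell$, and we seek a clique with one vertex in each part. Take the palette $V(\Gamma)\cup\{\bot\}$. For each $i$, create a vertex $x_i$ with list $W_i$. For each $a\in W_i$, create a vertex $s_a$ with list $\{a,\bot\}$ and join it to $x_i$. Join $s_a$ to $s_{a'}$ whenever $a$ and $a'$ lie in different parts and are not adjacent in $\Gamma$.

If $x_i$ receives the color $a_i$, then $s_{a_i}$ must receive $\bot$. The vertices $s_{a_i}$ are then pairwise nonadjacent, so $a_1,\dots,a_\ell$ form a clique in $\Gamma$. Conversely, given such a clique, color each $x_i$ with $a_i$, each $s_{a_i}$ with $\bot$, and every other $s_a$ with $a$. This coloring is proper. Only the $\ell$ vertices $x_i$ can have lists of size more than two.
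\end{proof}

\section{Proof of the network theorem}\label{sec:contraction}

The idea and the identity below are from~\cite{Ant26}, as described in~\cite{Maj26}. We give a short version that makes no attempt at a good rate.

The octonions have an orthonormal basis $(e_x)_{x\in\{0,1\}^3}$ with $e_xe_y=\sigma(x,y)\,e_{x\oplus y}$, where $\sigma(x,y)=\pm1$, and their norm is multiplicative~\cite{Bae02}. Polarizing $|ab|^2=|a|^2|b|^2$ gives $\langle ab,cd\rangle+\langle ad,cb\rangle=2\langle a,c\rangle\langle b,d\rangle$. For basis vectors this reads
\begin{equation}\label{eq:oct}
   2\,[x=v][y=u]=
   \underbrace{[x\oplus y=u\oplus v]\,\sigma(x,y)\,\sigma(v,u)}_{R(x,y,u,v)}
   +\underbrace{[x\oplus u=v\oplus y]\,\sigma(x,u)\,\sigma(v,y)}_{C(x,y,u,v)} .
\end{equation}

To \emph{merge} a set of nodes is to replace it by a single node, whose table is the product of their tables summed over the wires inside the set. This preserves the value. If the set meets $d$ wires, merging costs $2^d$ times a polynomial.

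\begin{proof}[Proof of Theorem~\ref{thm:network}]
Call $\eps$ \emph{good} if the theorem holds for it. Exhaustive enumeration shows that $1$ is good. We prove that if $\eps$ is good, with constant $\delta'$, then so is $15\eps/16$. Let $t\ge100$ be a large constant, put $K=t^2$, and let $\delta$ be sufficiently small in terms of $t$ and $\eps$. We may assume that $s$ is large. The constants hidden in $O(s/t)$ below are absolute.

\medskip\noindent\emph{Arranging the nodes in a grid.}
While two nodes each meet at most $\delta s/2$ wires, merge them. Afterwards there are at most $4/\delta+1$ nodes, and each meets at most $\delta s$ wires. Assign each node independently to a uniformly random cell of the grid $[t]\times[t]$. For two cells, equal or not, the expected number of wires between them is at most $2s/K^2$. Moving one node changes this number by at most the degree of that node, and the squared degrees sum to at most $2\delta s^2$. Let $\lambda$ be the least multiple of $3$ that is at least $2.02\,s/K^2$. For small $\delta$, McDiarmid's inequality and a union bound give an assignment in which all these numbers are at most $\lambda$. We find one by exhaustive search over the constantly many assignments.

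Merge the nodes in each cell, which involves at most $K\lambda=O(s/t)$ wires. Then add dummy wires, which the tables force to be $0$, so that every two distinct cells are joined by a bundle of exactly $\lambda$ wires. Note that $K^2\lambda/2\le1.01s+1.5K^2$.

\medskip\noindent\emph{Expanding the diagonals.}
Every bundle that lies in neither a row nor a column is a diagonal of a unique rectangle $\rho=(r,r',c,c')$, with $r<r'$ and $c<c'$. Cut the two diagonals of $\rho$ into $\lambda/3$ \emph{blocks}, each consisting of three wires from each diagonal. The total number of blocks is $M=\binom t2^2\lambda/3$, and $6M\le K^2\lambda/2$.

Give each end of these wires its own copy of their values. In a block, let $x,y,u,v\in\{0,1\}^3$ be the copies held by the cells $(r,c)$, $(r,c')$, $(r',c)$ and $(r',c')$, respectively. The value of the network is unchanged if we sum over all copies and insert the factor $[x=v][y=u]$ for each block. By~\eqref{eq:oct}, $2^M$ times the value is a sum over all ways of choosing a factor $R$ or $C$ for each block. Group these terms by the vector $(m_\rho)$, where $m_\rho$ is the number of blocks of $\rho$ that choose $R$. There are $s^{O(1)}$ groups, and we evaluate each as one network.

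\medskip\noindent\emph{Merging rows or columns.}
Suppose that $\sum_\rho m_\rho\ge M/2$. We use one node for each row. Its table sums over the copies held in that row and over the bundles inside it. The bundles inside columns remain as wires. For each rectangle $\rho$, the rows $r$ and $r'$ are also joined by the following wires.
\begin{itemize}
\item There are $\lambda/3$ wires naming the blocks that choose $R$. Both tables vanish unless exactly $m_\rho$ blocks are named.
\item For the $i$-th block choosing $R$ there are three wires. Row $r$ requires them to equal $x\oplus y$ and contributes $\sigma(x,y)$. Row $r'$ requires them to equal $u\oplus v$ and contributes $\sigma(v,u)$.
\item For the $i$-th block choosing $C$ there are six wires. Row $r$ requires them to equal $(x,y)$. Row $r'$ reads $x$ and $y$ from them and contributes $C(x,y,u,v)$.
\end{itemize}
The value of this network is exactly the sum of the terms in the group. Its number of wires is
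\[
   7M-3\sum_\rho m_\rho+t\binom t2\lambda
   \ \le\ \Bigl(\frac{11}{12}+\frac1t\Bigr)\frac{K^2\lambda}2
   \ \le\ \frac{15}{16}\,s .
\]
Each row has $O(t^3\lambda)=O(s/t)$ wires and internal variables, so its table is computed in $2^{O(s/t)}$ time, up to a polynomial factor. For large $t$, each row meets at most $\delta'\cdot15s/16$ wires. Since $\eps$ is good, the group is evaluated in $2^{15\eps s/16}$ time, up to a polynomial factor.

If $\sum_\rho m_\rho<M/2$, use columns instead of rows and exchange the roles of $R$ and $C$. This is possible because column $c$ holds $x$ and $u$, column $c'$ holds $y$ and $v$, and $C$ depends on the two columns only through three shared bits.

Add up the groups and divide by $2^M$. For large $t$ and small $\delta$, the time spent on merging and on building tables is also at most $2^{15\eps s/16}$ times a polynomial. All integers involved have bit length polynomial in $s+N+\beta$. Hence $15\eps/16$ is good.
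\end{proof}

\end{document}
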